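# Sampling Without Replacement Costs a Factor $\sqrt\kappa$ in Coordinate Minimization and Gibbs Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question about randomized algorithms is whether their indices should be drawn with or without replacement. The Recht–Ré conjecture, which favored the second scheme, is false, but recent analyses of gradient methods find that this scheme is no worse in rate. We answer the question for exact coordinate minimization and for the Gibbs sampler, and here the answer is different. On strongly convex problems with coordinate condition number $\kappa$, both need order $\kappa$ sweeps with replacement. We show that with random permutations they need order $\kappa^{3/2}$ sweeps in the worst case, and that this many suffice. More precisely, the number is $\kappa/\sqrt\rho$, where $\rho$ bounds the curvature along coordinate lines from below. Our bounds match up to constants for minimization and up to logarithms for sampling. A damped Gibbs update recovers the with-replacement rate up to a logarithm.

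## 1. Introduction

Many algorithms in machine learning and statistics act on one coordinate or one data point at a time. Their theory usually assumes that the indices are drawn independently, that is, *with replacement*. Their implementations often run through a random permutation, that is, they sample *without replacement*, and this is widely believed to be at least as fast (Bottou, 2009). Recht and Ré (2012) sought to explain the belief by a noncommutative arithmetic-geometric mean inequality, which compares the two schemes on quadratic problems. Lai and Lim (2020) disproved the inequality. The question behind it remains: how do the two convergence rates compare?

We study this for two classical algorithms associated with a convex function $U:\mathbb R^n\to\mathbb R$. *Coordinate minimization* replaces $x$ by the minimizer $M_ix$ of $U$ on the $i$th coordinate line through $x$. The *Gibbs sampler* for $\pi\propto e^{-U}$ redraws $x_i$ from $\pi(\,\cdot\mid x_{-i})$, and we denote its kernel by $P_i$. A *sweep* consists of $n$ updates. It is *reshuffled* if its indices form a fresh uniformly random permutation.

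For $0<\lambda\le\rho\le1$, let $\mathcal C(\lambda,\rho)$ be the class of $C^1$ functions $U$ with $\min U=0$ such that

- $U$ is $\lambda$-strongly convex;
- on every coordinate line, $U$ is $\rho$-strongly convex and has a $1$-Lipschitz derivative.

We call $\kappa=1/\lambda$ the *coordinate condition number*. Both algorithms are invariant under rescaling of coordinates, so the constant $1$ is only a normalization. One may always take $\rho=\lambda$, and a quadratic can be rescaled to have $\rho=1$.

Write $D(\mu\|\pi)$ for relative entropy. For a uniformly random index $i$,
$$
\mathbb E\,U(M_ix)\le\Bigl(1-\frac\lambda n\Bigr)U(x),\qquad
\mathbb E\,D(\mu P_i\|\pi)\le\Bigl(1-\frac\lambda n\Bigr)D(\mu\|\pi).\tag{1}
$$
The first bound is due to Nesterov (2012) and the second to Ascolani, Lavenant, and Zanella (2024). With replacement, therefore, $O(\kappa)$ sweeps halve the error in any dimension.

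**Question 1.** How many reshuffled sweeps are needed?

For quadratic $U$ the maps $M_i$ are orthogonal projectors in the energy inner product, which is the setting of Recht and Ré. Question 1 includes all nonquadratic problems as well.

**Current status:** The Recht–Ré inequality for $m$ out of $n$ matrices holds when $n\ge2\lceil m/2\rceil^2$ (Zhong, 2026). For $m=n$ it fails by an exponential factor (Zehua Liu, 2026; see also De Sa, 2020). Recent results on gradient methods nevertheless favor reshuffling. Zijian Liu (2026) shows this for stochastic gradient descent on smooth convex problems. Li and Sun (2026) prove that reshuffled coordinate *gradient steps* need $\Theta(\kappa)$ sweeps, following work on quadratics by Lee and Wright (2019), Sun, Luo, and Ye (2020), and Kim, Lee, and Yun (2025). Their theorem covers exact minimization when $U$ is quadratic, but not otherwise.

For the Gibbs sampler, sweep strategies have long been compared on Gaussian targets (Amit and Grenander, 1991; Roberts and Sahu, 1997). The general bounds that we know of hold for every order of the coordinates and lose powers of $n$ (Gaitonde and Mossel, 2024; Goyal, Deligiannidis, and Kantas, 2025). Such a loss is unavoidable for a fixed order, even on quadratics (Sun and Ye, 2021).

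**Our contributions:** We show that the answer to Question 1 is $\kappa/\sqrt\rho$, which is $\kappa^{3/2}$ in the worst case. Section 2 proves the upper bound for coordinate minimization. Section 3 proves it for the Gibbs sampler, with only logarithmic dependence on the dimension. Section 4 proves a matching lower bound for both, so that sampling without replacement can be slower than sampling with replacement by a power of $\kappa$. Section 5 removes this loss by damping the Gibbs update.

| | with replacement | without replacement |
|---|---|---|
| coordinate minimization | $O(\kappa)$ | $\Theta(\kappa/\sqrt\rho)$ |
| Gibbs sampler | $\tilde O(\kappa)$ | $\tilde\Theta(\kappa/\sqrt\rho)$ |
| damped Gibbs sampler | | $\tilde O(\kappa)$ |

*Table 1. Worst-case number of sweeps on $\mathcal C(\lambda,\rho)$, to halve the objective or to mix. Tildes hide logarithms of $n$, $\kappa$, the accuracy, and the initial relative entropy. The lower bound for the Gibbs sampler is proved for $\rho$ below an absolute constant.*

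The upper bounds start from an idea of Li and Sun, who track a Moreau envelope in the coordinates not yet visited. Section 2 is a short adaptation of their argument. The main new steps are an entropic version of the envelope and the construction behind the lower bound.

## 2. Upper bound for coordinate minimization

We first isolate the induction of Li and Sun (2026) in a form that serves both algorithms. Write $[n]=\{1,\dots,n\}$.

**Lemma 1.** *Let $T_1,\dots,T_n$ be maps of a set to itself. Let $F$ and $E_S$, $S\subseteq[n]$, be real functions on that set with $E_\varnothing=F$. Suppose that for all $x$ and $S$,*
$$
\sum_{i\in S}\bigl[E_{S\setminus\{i\}}(T_ix)-E_S(x)\bigr]\le C\sum_{i\in S}\bigl[F(x)-F(T_ix)\bigr]+|S|\eta .\tag{2}
$$
*If $x^+$ is the result of a reshuffled sweep from $x$, then*
$$
(C+1)\bigl[F(x)-\mathbb E F(x^+)\bigr]\ge F(x)-E_{[n]}(x)-n\eta .
$$

*Proof.* Let $S$ be the set of unvisited indices. Given the past, the next index is uniform on $S$. By (2), each update raises $CF+E_S$ by at most $\eta$ in expectation. Hence $(C+1)\mathbb EF(x^+)\le CF(x)+E_{[n]}(x)+n\eta$. ∎

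**Theorem 1 (Reshuffled coordinate minimization).** *For $U\in\mathcal C(\lambda,\rho)$, a reshuffled sweep satisfies*
$$
\mathbb E\,U(x^+)\le\Bigl(1-\frac{\lambda\sqrt\rho}{18}\Bigr)U(x).
$$

*Proof.* Put $\tau=\sqrt\rho$ and
$$
E_S(x)=\min\Bigl\{U(z)+\frac\tau2\|z-x\|^2 : z_j=x_j\text{ for }j\notin S\Bigr\}.
$$
Let $z$ be the minimizer and $d=x-z$, so that $\partial_iU(z)=\tau d_i$ for $i\in S$. Write $M_ix=x-w_ie_i$ and $\delta_i=U(x)-U(M_ix)$. The assumptions on coordinate lines give
$$
\partial_iU(x)^2\le2\delta_i,\qquad w_i^2\le2\delta_i/\rho .
$$
Convexity gives $\langle\nabla U(x),d\rangle\ge\langle\nabla U(z),d\rangle=\tau\|d\|^2$, and so $\|d\|^2\le(2/\rho)\sum_{i\in S}\delta_i$.

The point $z+(d_i-w_i)e_i$ is feasible for $E_{S\setminus\{i\}}(M_ix)$. Therefore
$$
E_{S\setminus\{i\}}(M_ix)-E_S(x)\le\tau d_i(d_i-w_i)+\tfrac12(d_i-w_i)^2-\tfrac\tau2d_i^2\le(d_i-w_i)^2\le2d_i^2+2w_i^2 .
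$$
Summing over $i\in S$ gives (2) with $F=U$, $C=8/\rho$, and $\eta=0$.

Finally, test $E_{[n]}(x)$ at the point a fraction $\lambda/(\lambda+\tau)$ of the way from $x$ to the minimizer of $U$. Strong convexity gives
$$
U(x)-E_{[n]}(x)\ge\frac{\lambda}{\lambda+\tau}U(x)\ge\frac{\lambda}{2\tau}U(x).
$$
Lemma 1 completes the proof, since $C+1\le9/\rho$. ∎

## 3. Upper bound for the Gibbs sampler

Let $\mu^+$ be the law after a reshuffled Gibbs sweep from $\mu$, conditional on the permutation. Expectations in the next theorem are over the permutations. By convexity, the same bounds hold for the unconditional law.

**Theorem 2 (Reshuffled Gibbs sampler).** *Let $U\in\mathcal C(\lambda,\rho)$, $0<\varepsilon\le1$, and $D(\mu\|\pi)<\infty$. Then*
$$
\mathbb E\,D(\mu^+\|\pi)-\varepsilon\le(1-r)\bigl(D(\mu\|\pi)-\varepsilon\bigr),\qquad r=\frac{\lambda\sqrt\rho}{1000\log(64n\kappa/\varepsilon)} .
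$$
*After $k$ sweeps the expected relative entropy is therefore at most $\varepsilon+e^{-rk}D(\mu\|\pi)$.*

In place of the Moreau envelope we will use the relative entropy that remains after Gaussian noise is added to the unvisited coordinates. Fix $\tau>0$, and let a tilde denote convolution with $N(0,\tau^{-1}I)$.

We need three known facts. In the first two, $\gamma\propto e^{-W}$ with $W$ a $\tau$-strongly convex $C^1$ function, and $\alpha$ is any law.

1. *Approximate tensorization* (Ascolani et al., 2024). If $W$ has an $M$-Lipschitz derivative on every coordinate line, then
$$
D(\alpha\|\gamma)\le\frac M\tau\sum_i\mathbb E_\alpha D\bigl(\alpha(\cdot\mid x_{-i})\,\|\,\gamma(\cdot\mid x_{-i})\bigr).\tag{3}
$$
2. *Talagrand's inequality* (Otto and Villani, 2000). The quadratic Wasserstein distance satisfies $\mathcal W(\alpha,\gamma)^2\le(2/\tau)D(\alpha\|\gamma)$.
3. *Contraction by noise* (Chen et al., 2022, the forward step of the proximal sampler). If $U$ is $\lambda$-strongly convex, then
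$$
D(\tilde\mu\|\tilde\pi)\le\frac{\tau}{\tau+\lambda}D(\mu\|\pi).\tag{4}
$$

We also need a companion to (3) for the one-dimensional marginals $\alpha_i,\gamma_i$. It comes from running the transport argument of Ascolani et al. in the opposite direction.

**Lemma 2.** *Under the assumptions of (3), $\sum_iD(\alpha_i\|\gamma_i)\le(M/\tau)D(\alpha\|\gamma)$.*

*Proof.* By approximation and lower semicontinuity of the left side, we may assume that $d\alpha/d\gamma$ is continuous and lies between two positive constants. Let $T$ be the Knothe–Rosenblatt map from $\gamma$ to $\alpha$. Its $i$th component depends only on $x_1,\dots,x_i$ and is increasing and $C^1$ in $x_i$. For $X\sim\gamma$ put
$$
\Delta=T(X)-X,\qquad A_i=\mathbb E\bigl[\partial_iW(X)\Delta_i-\log\partial_iT_i(X)\bigr].
$$
A change of variables and strong convexity give
$$
D(\alpha\|\gamma)=\mathbb E\Bigl[W(X+\Delta)-W(X)-\sum_i\log\partial_iT_i\Bigr]\ge\sum_iA_i+\frac\tau2\mathbb E\|\Delta\|^2 .
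$$
For $0<t\le1$ let $\gamma^{i,t}$ be the law of $X+t\Delta_ie_i$. A change of variables in $x_i$ alone gives
$$
0\le D(\gamma^{i,t}\|\gamma)=\mathbb E\bigl[W(X+t\Delta_ie_i)-W(X)-\log(1-t+t\partial_iT_i)\bigr]\le tA_i+\frac{Mt^2}2\mathbb E\Delta_i^2 .
$$
Letting $t\to0$ shows that $A_i\ge0$. At $t=1$ the $i$th marginal is $\alpha_i$, so $D(\alpha_i\|\gamma_i)\le A_i+\frac M2\mathbb E\Delta_i^2$. Sum over $i$ and use $M\ge\tau$. ∎

The proof of Theorem 1 used $(d_i-w_i)^2\le2d_i^2+2w_i^2$. Relative entropy has no such triangle inequality, and the next lemma is our substitute.

For a law $\alpha$ on $\mathbb R$, let $\hat\alpha$ be the joint law of $(X,X+\xi)$, where $X\sim\alpha$ and $\xi\sim N(0,1/\tau)$ are independent. Let $\alpha^z$ be the law of $X$ given $X+\xi=z$. For a reference law $\beta$, set
$$
\Gamma(\alpha)=\int D(\alpha^z\|\beta^z)\,\tilde\alpha(dz)=D(\alpha\|\beta)-D(\tilde\alpha\|\tilde\beta).
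$$

**Lemma 3.** *Let $\tau\le1$ and $K\ge\max\{1,\log(2/\tau)\}$. Let $\alpha,\beta,\nu$ be densities on $\mathbb R$ with finite second moments and $D(\alpha\|\beta)<\infty$. Suppose that $\beta=e^{-V}$ with $V$ convex and $V'$ $1$-Lipschitz, and that $\log\nu(y)+y^2/2$ is convex. Then*
$$
D(\nu\|\beta)-D(\tilde\alpha\|\tilde\beta)\le80K\,D(\alpha\|\nu)+36K\,\Gamma(\alpha)+5\,\mathcal W(\alpha,\nu)^2+32e^{-K/2}.
$$

*Proof.* Let $(X,Y)$ be an optimal coupling of $\alpha$ and $\nu$, independent of $\xi$, and write $\mathcal W=\mathcal W(\alpha,\nu)$.

*Step 1: reduction to $\Gamma(\nu)$.* Put $\phi=\log(\tilde\nu/\tilde\beta)$. The function $\log\tilde\nu(z)+\tau z^2/2$ is convex and $\tilde\beta$ is log-concave, so $\phi''\ge-\tau$. Since $D(\tilde\alpha\|\tilde\beta)\ge\mathbb E\phi(X+\xi)$,
$$
D(\tilde\nu\|\tilde\beta)-D(\tilde\alpha\|\tilde\beta)\le\mathbb E\bigl[\phi'(Y+\xi)(Y-X)\bigr]+\frac\tau2\mathcal W^2\le\frac1{2\tau}\mathbb E\phi'(Y+\xi)^2+\tau\mathcal W^2 .
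$$
Differentiating the convolutions shows that $\phi'(z)$ is $\tau$ times the difference between the means of $\nu^z$ and $\beta^z$. As $\beta^z$ is $\tau$-strongly log-concave, Talagrand's inequality gives $\phi'(z)^2\le2\tau D(\nu^z\|\beta^z)$. Hence
$$
D(\nu\|\beta)-D(\tilde\alpha\|\tilde\beta)\le2\Gamma(\nu)+\mathcal W^2 .\tag{5}
$$

*Step 2: the bulk.* Put $L(y,z)=\log(\nu^z(y)/\beta^z(y))$, so that $\Gamma(\nu)=\mathbb E_{\hat\nu}[L-1+e^{-L}]$. We use the standard comparison
$$
L-1+e^{-L}\le(2+L_+)(1-e^{-L/2})^2 .\tag{6}
$$
With $v=e^{L/2}$, it follows from $2\log v\le v-1/v$ when $v\ge1$, and from $\log v\le(v-1)-(v-1)^2/2$ when $v\le1$.

The quantity $\mathbb E_{\hat\nu}(1-e^{-L/2})^2$ is the squared Hellinger distance $\int(\sqrt p-\sqrt q)^2$ between $\hat\nu$ and $\tilde\nu(z)\beta^z(y)$. Apply the triangle inequality through $\hat\alpha$ and $\tilde\alpha(z)\beta^z(y)$. Squared Hellinger distance is at most relative entropy, so
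$$
\mathbb E_{\hat\nu}(1-e^{-L/2})^2\le\Bigl(2\sqrt{D(\alpha\|\nu)}+\sqrt{\Gamma(\alpha)}\Bigr)^2\le8D(\alpha\|\nu)+2\Gamma(\alpha).\tag{7}
$$

*Step 3: the tail.* Let $V^\tau(z)=\min_y\{V(y)+\frac\tau2(y-z)^2\}$, which is convex, and put
$$
Q(y,z)=V(y)+\tfrac\tau2(y-z)^2-V^\tau(z)\ge0,\qquad\psi=\bigl(\sqrt Q-\sqrt K\bigr)_+^2 .
$$
Then $\beta^z\propto e^{-Q(\cdot,z)}$, with normalizing constant at most $\sqrt{2\pi/\tau}$. Since $\log\nu^z(y)+y^2$ is convex, integrating a tangent bound gives $\nu^z\le1/\sqrt\pi$. Thus
$$
L\le Q+\tfrac12\log(2/\tau)\le\tfrac52K+2\psi,
$$
and (6) and (7) give
$$
\Gamma(\nu)\le5K\bigl(8D(\alpha\|\nu)+2\Gamma(\alpha)\bigr)+2\,\mathbb E_{\hat\nu}\psi .\tag{8}
$$

The function $t\mapsto Q(y+t,z+t)$ is nonnegative and has second derivative at most $1$, so its square root is $2^{-1/2}$-Lipschitz. Hence $\mathbb E_{\hat\nu}\psi\le2\,\mathbb E_{\hat\alpha}\psi+\mathcal W^2$.

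Because $Q(\cdot,z)$ is convex with minimum $0$, dilating about its minimizer gives $\int e^{-Q/2}dy\le2\int e^{-Q}dy$. As $\psi\le(Q-K)_+$, it follows that $\int e^{\psi/2}d\beta^z\le1+2e^{-K/2}$. The variational formula for relative entropy then gives $\mathbb E_{\hat\alpha}\psi\le2\Gamma(\alpha)+4e^{-K/2}$. Substitute these two bounds into (8), and the result into (5). ∎

*Proof of Theorem 2.* Take $\tau=\sqrt\rho$ and $K=2\log(64n\kappa/\varepsilon)$. For $S\subseteq[n]$ define the observation
$$
O_S=(X_{S^c},\,X_S+\xi_S),\qquad\xi\sim N(0,\tau^{-1}I).
$$
Let $E_S(\mu)$ be the relative entropy of the law of $O_S$ under $X\sim\mu$ with respect to its law under $X\sim\pi$. Then $E_\varnothing(\mu)=F(\mu):=D(\mu\|\pi)$. By the chain rule,
$$
\delta_i:=F(\mu)-F(\mu P_i)=\mathbb E_\mu D\bigl(\mu(\cdot\mid x_{-i})\,\|\,\pi(\cdot\mid x_{-i})\bigr).
$$

Fix $i\in S$, and let $Z$ be $O_S$ with its $i$th entry removed. Given $Z$, let $\alpha$, $\nu$, $\beta$ be the conditional laws of the $i$th coordinate under $\mu$, $\mu P_i$, $\pi$, respectively. The variable $Z$ has the same law under $\mu$ and $\mu P_i$, so
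$$
E_{S\setminus\{i\}}(\mu P_i)-E_S(\mu)=\mathbb E\bigl[D(\nu\|\beta)-D(\tilde\alpha\|\tilde\beta)\bigr].
$$
Both $\nu$ and $\beta$ are mixtures of the densities $\pi(\cdot\mid x_{-i})$. These become log-convex when multiplied by $e^{y^2/2}$, and mixtures preserve log-convexity. Moreover $\beta$ is log-concave, by Prékopa's theorem on marginals. So Lemma 3 applies.

The laws $\alpha$ and $\nu$ are mixtures of $\mu(\cdot\mid x_{-i})$ and $\pi(\cdot\mid x_{-i})$ with the same weights. Convexity and Talagrand's inequality therefore give
$$
\mathbb E\,D(\alpha\|\nu)\le\delta_i,\qquad\mathbb E\,\mathcal W(\alpha,\nu)^2\le2\delta_i/\rho .
$$

It remains to bound $c_i:=\mathbb E\,\Gamma(\alpha)$. Let $\mu^O,\pi^O$ be the conditional laws of $X_S$ given $O_S$, so that $c_i=\mathbb E\,D(\mu^O_i\|\pi^O_i)$. The potential of $\pi^O$ is $\tau$-strongly convex and has a $2$-Lipschitz derivative on coordinate lines. Lemma 2 and (3) give
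$$
\sum_{i\in S}c_i\le\frac2\tau\,\mathbb E\,D(\mu^O\|\pi^O)\le\frac4{\tau^2}\sum_{i\in S}\delta_i .
$$
For the last step, the $i$th term of (3) averages to the conditional relative entropy of $X_i$ given $(X_{-i},X_i+\xi_i)$. By the chain rule this is at most that of $(X_i,X_i+\xi_i)$ given $X_{-i}$, which equals $\delta_i$.

Altogether (2) holds with $C=234K/\rho$ and $\eta=32e^{-K/2}$, and $n\eta=\lambda\varepsilon/2$. By (4), $F(\mu)-E_{[n]}(\mu)\ge\lambda F(\mu)/(2\tau)$. Lemma 1 now gives
$$
F(\mu)-\mathbb EF(\mu^+)\ge\frac{\lambda\sqrt\rho}{470K}\bigl(F(\mu)-\varepsilon\bigr).
$$
The left side is also nonnegative, and the theorem follows. ∎

## 4. The matching lower bound

**Theorem 3 (Reshuffling is slower).** *There is an absolute constant $\rho_0>0$ with the following property. Let $0<\lambda\le\rho\le\rho_0$ and $n=4\lceil\kappa^{20}\rceil$.*

*(a) There are $U\in\mathcal C(\lambda,\rho)$ and a point $x$ from which $k$ reshuffled sweeps of coordinate minimization leave an expected value greater than $U(x)/2$, for every $k\le10^{-5}\kappa/\sqrt\rho$.*

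*(b) There are $U\in\mathcal C(\lambda,\rho)$ and a Gaussian law $\mu$ with $D(\mu\|\pi)\le\kappa^{O(1)}$ from which, for the same $k$, the law after $k$ reshuffled Gibbs sweeps is at total variation distance at least $0.9$ from $\pi$.*

By (1), sampling with replacement needs only $O(\kappa)$ sweeps in (a) and $O(\kappa\log\kappa)$ sweeps in (b). For $\rho>\rho_0$, the lower bound $\Omega(\kappa)$ for minimization is already attained by a quadratic (Li and Sun, 2026, Theorem 3.4).

The idea is as follows. The objective is essentially the square of a common *level* of the coordinates. Early in each sweep, a weak force pulls some coordinates far upward along nearly flat lines, until they block any further fall of the level. Almost all of the gradient then sits on these coordinates. Sampling with replacement would soon return to them, but a permutation cannot. The next sweep releases them, and a second group takes over their role.

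**The function.** Put
$$
s=\sqrt{15\rho},\qquad u=s^3,\qquad R=\rho/\lambda,\qquad N=\lceil\kappa^{20}\rceil\ge s^{-40},\qquad A=30000 .
$$
Constants in $O(\cdot)$ are absolute, and $s$ is small. Write $x=(a^0,a^1,b^0,b^1)\in(\mathbb R^N)^4$. Scalar operations act entrywise, and $\langle v\rangle$ denotes the mean of the entries of $v$. Let $\omega$ and $h$ be the $C^1$ functions that vanish on $(-\infty,0]$ and have
$$
\omega'(t)=\min\{t,1\},\qquad h'(t)=\min\{t/s^8,2\}\qquad(t\ge0).
$$
For $\ell\in\mathbb R$ and $j=0,1$, define
$$
\begin{aligned}
H_j&=\langle\omega(a^j-\ell-s)\rangle-s^3+As^5\langle b^j-\ell\rangle,\\
B_j&=\langle\omega(b^j-\ell+s^2)\rangle-\tfrac12s^4-s^5-3s^3\langle a^j-\ell\rangle,\\
\Phi(x,\ell)&=\frac{Ns^2}{2R}\ell^2+\frac{s^2}2\|x-\ell\mathbf 1\|^2+N\sum_{j=0}^1\bigl[h(H_j)+h(B_j)\bigr].
\end{aligned}
$$
Let $f(x)=\min_\ell\Phi(x,\ell)$, and call the minimizing $\ell$ the level of $x$. The term $B_j$ pulls entries of $a^j$ upward, and $H_j$ lets them hold up the level.

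The function $\Phi$ is $C^1$ and jointly strongly convex, so $f$ is $C^1$ and convex, with $\min f=f(0)=0$. The quadratic form $N\ell^2+\|x-\ell\mathbf 1\|^2-\|x\|^2/5$ is nonnegative, so $f$ is strongly convex with constant $s^2/(5R)=3\lambda$. On a coordinate line its curvature is at least $s^2(1-1/n)\ge3\rho$ and at most $s^2+2+2/(Ns^8)\le3$. Thus $f/3\in\mathcal C(\lambda,\rho)$.

Introduce the weights $\theta_j=h'(H_j)$ and $\eta_j=h'(B_j)$, which lie in $[0,2]$. When an entry $x_i$ minimizes $f$ on its coordinate line, the equation $\partial_i\Phi=0$ gives, for $y=x_i-\ell$,
$$
\text{in }a^j:\qquad0\le y\le3s\eta_j,\quad\text{with }y=3s\eta_j\text{ if }\theta_j=0;\tag{9}
$$
$$
\text{in }b^j:\qquad y=-\frac{s^2\cdot A\theta_ju+\eta_j\cdot s^2}{s^2+\eta_j}\in(-s^2,0].\tag{10}
$$
Whenever the four group means are $\ell+O(s)$, we also have
$$
\frac{\partial_\ell\Phi}{Ns^2}=\frac\ell R-\sum_j(\theta_jp_j+\eta_jq_j)+O(s),\tag{11}
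$$
where $p_j=s^{-2}\langle\omega'(a^j-\ell-s)\rangle\ge0$ and $q_j=s^{-2}\langle\omega'(b^j-\ell+s^2)\rangle\ge0$. The expression (11) vanishes at the level, and it is negative only below the level.

**One sweep.** Put $C=10^5$. Call $x$ *$(m,j)$-regular* if the following hold, with $j'=1-j$.

- (i) All entries of $a^j$ and $b^j$ are within $Cu$ of $m$, and $|\langle b^j\rangle-m|\le u/2$.
- (ii) The entries of $a^{j'}$ lie in $[m-Cu,\,m+3.1s]$, all but a fraction $6s$ of them are at most $m+Cu$, and $\langle\omega(a^{j'}-m-s)\rangle\le s^3+s^6$.
- (iii) The entries of $b^{j'}$ lie in $[m-2s^2,\,m+Cu]$, and all but a fraction $6s$ of them lie in $[m-Cu,\,m-200u]$.

Call a sweep *accurate* if each update lands within $s^{10}$ of the exact minimizer on its line. An accurate sweep raises $f$ by at most $O(Ns^{20})$ in total.

**Lemma 4.** *Let $x$ be $(m,j)$-regular with $3/4\le m/R\le1.01$. With probability at least $1-e^{-\kappa}$ over the permutation, every accurate sweep from $x$ ends at an $(m',1-j)$-regular point. Here $m'$ is the level at the last update, and $m'\ge m-100u$.*

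*Proof.* Take $j=0$, and let the time $t\in[0,1]$ be the fraction of updates made. By the inequality of Hoeffding (1963) for sampling without replacement, the following holds for all $t$ with the stated probability. The updated entries form a fraction $t+O(s^{10})$ of each group. Up to an additive $O(s^{10})$, they also account for a share $t$ of each of the initial means $\langle b^0-m\rangle$ and $\langle\omega(a^1-m+100u-s)\rangle$. Fix such a permutation.

We evaluate the level and the weights when the entry being updated sits at its exact minimizer. We prove four claims together, by induction on the updates.

- (A) $|\ell-m|\le100u$, $\eta_1=0$, and $\eta_0\le1.02$.
- (B) $\theta_1=0$ for $t\ge s$.
- (C) $\theta_0>0$ at some time $t^*\in[s,4s]$.
- (D) For $t\ge5s$ we have $\eta_0=0$ and $\theta_0>0$, and any two levels differ by $O(s^5)$.

Since $|\partial_if|=O(1)$, an update moves its entry by $O(s^{-2})$ and changes the means by $O(s^{30})$. All estimates below absorb this error. It is therefore enough to know where the previously updated entries lie. By (9), (10), and the induction hypothesis, their offsets from the level at the time of their update are as follows, up to $s^{10}$.

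| group | updated before time $5s$ | updated after time $5s$ |
|---|---|---|
| $a^0$ | in $[0,\,3.06s]$ | $0$ |
| $b^0$ | in $[-s^2,\,0]$ | $-A\theta_0u$ |
| $a^1$ | $0$ | $0$ |
| $b^1$ | $-A\theta_1u$ | $0$ |

Put $w(\ell)=\langle\omega(a^0-\ell-s)\rangle$, so that $w'=-s^2p_0$. For $|\ell-m|\le101u$, only entries updated before time $5s$ contribute to $w$. They form a fraction at most $6s$ and exceed $\ell+s$ by at most $2.1s$. In this range of $\ell$ we thus have
$$
q_0=1+O(s),\qquad p_0\le13,\qquad H_0=w-s^3+O(s^7),\tag{12}
$$
$$
w\ge s^3-O(s^7)\ \Longrightarrow\ p_0\ge0.9 .\tag{13}
$$

*Step 1: the level stays below $m+100u$.* At the start, with $\ell=m$, regularity makes $H_0,B_0,B_1$ negative and gives $H_1\le2s^6$. The term $\frac{s^2}2\|x-m\mathbf 1\|^2$ is at most $29Ns^5$. Hence at all times
$$
\frac{Ns^2}{2R}\ell^2\le f\le\frac{Ns^2}{2R}m^2+31Ns^5,
$$
and so $\ell\le m+42u$.

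*Step 2: the level stays above $m-70u$ until time $5s$.* Evaluate $B_0$ at $\ell=m-70u$. Use $\omega(y+s^2)\ge\frac12s^4+s^2y$ for the unvisited entries of $b^0$, and $\omega\ge0$ for the others. This gives
$$
B_0\ge s^2(70u-u/2)-3s^5-s^5-3s^3(6s)(3.1s)-O(s^6)\ge9s^5 .
$$
So $\eta_0=2$ there, (11) is negative, and the level is higher.

*Step 3: once held, the level stays held.* Suppose that $\theta_0>0$ at an earlier time, with level $\ell'$. At that time $w(\ell')\ge s^3-O(s^7)$. The entries contributing to $w$ have been visited and *do not move again in this sweep*. By (13) and convexity of $w$, we therefore have $H_0\ge2s^8$ and $p_0\ge0.9$ at $\ell'-C's^5$, for a large absolute constant $C'$. There $\theta_0=2$ and (11) is negative. So the current level is at least $\ell'-O(s^5)$.

Together with (C) and Steps 1 and 2, this proves the bound on $\ell$ in (A). The vanishing of (11) then gives $\eta_0\le1.02$, and in particular $B_0<2s^8$.

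*Step 4: the terms with index $1$ switch off.* Every entry of $b^1$ is at most $\ell+O(u)$. Apart from a fraction $12s$, each is at most $\ell+O(s^5)$. This follows from (iii) for unvisited entries, and from (D) and Step 3 for entries updated after time $5s$. Also $\langle a^1-\ell\rangle\ge-O(u)$. Hence $B_1\le-s^5+O(s^6)$ and $\eta_1=0$, which completes (A).

By (ii), the initial value of $\langle\omega(a^1-m+100u-s)\rangle$ is at most $s^3+O(s^5)$. Updated entries contribute nothing to this mean. So for $t\ge s$,
$$
H_1\le(1-s)s^3-s^3+O(s^5)<0,
$$
which is (B). From time $s$ on, (11) therefore reads
$$
\theta_0p_0+\eta_0q_0=\ell/R+O(s)\ge0.745 .\tag{14}
$$

*Step 5: the level gets held.* Suppose that $\theta_0=0$ throughout $[s,4s]$. Then $\eta_0\ge0.74$ by (14). By (9), each entry of $a^0$ updated in this interval lands at least $2.2s$ above the level. These entries form a fraction $3s+O(s^{10})$, so at time $4s$ we have $w\ge\frac32s^3$ and $H_0>0$. This contradiction proves (C). Let $\ell^*$ be the level at time $t^*$.

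*Step 6: the upward pull switches off.* By (12) and (14), at each time $t\ge s$ either $\eta_0\ge1/2$ or $\theta_0\ge1/70$. In both cases (10) shows that an updated entry of $b^0$ lands at least $400u$ below the level, hence at most at $\ell^*-200u$.

Now compare $B_0(\cdot,\ell^*)$ at times $t^*$ and $t\ge5s$. Each entry of $b^0$ updated in between has new contribution
$$
\omega(b^0_i-\ell^*+s^2)\le\tfrac12s^4-200s^5+O(s^6).
$$
By (i) and the choice of the permutation, their old contributions average at least $\frac12s^4-101s^5$. The updates of $a^0$ raise $B_0$ by at most $O(s^6)(t-t^*)$. Finally, $B_0$ is decreasing in $\ell$ with slope $O(s^2)$, and $\ell\ge\ell^*-O(s^5)$ by Step 3. Since $t-t^*\ge s$, at the current level
$$
B_0\le2s^8-90s^5(t-t^*)+O(s^7)<0 .
$$
So $\eta_0=0$. By (13) and (14), $0<\theta_0<2$, which means that $w(\ell)=s^3+O(s^7)$. The function $w$ no longer changes with time on the range considered. By (13), any two levels after time $5s$ then differ by $O(s^5)$. This proves (D).

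At the end of the sweep we read off regularity from the table. The entries of $a^1$ and $b^1$ are within $(2A+201)u\le Cu$ of $m'$, and $\langle b^1\rangle=m'+O(s^4)$. This is (i). The first row and $w(m')=s^3+O(s^7)$ give (ii). The second row and the first paragraph of Step 6 give (iii). ∎

*Proof of Theorem 3.* Let $x^0$ have $a^0=a^1=b^0=R\mathbf 1$ and $b^1=(R-300u)\mathbf 1$. Every point within $s^{10}$ of $x^0$ in each entry is $(R,0)$-regular, and $f\le\frac12Ns^2R\,(1+O(s))$ there.

We apply Lemma 4 to as many as $R/(400s^3)\ge10^{-5}\kappa/\sqrt\rho$ accurate sweeps in succession. The bound $m\ge3R/4$ persists because $m$ falls by at most $100u$ per sweep. The bound $m\le1.01R$ persists because $f$ rises by only $O(Ns^{20})$ per sweep. With probability at least $0.99$, after each of these sweeps
$$
f\ge\tfrac9{32}Ns^2R\,(1-O(s)).\tag{15}
$$
Exact sweeps are accurate, so (a) follows with $U=f/3$.

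For (b) take $\pi\propto e^{-Nf}$. After the coordinates are multiplied by $\sqrt{3N}$, its potential belongs to $\mathcal C(\lambda,\rho)$. We keep the original coordinates and take $\mu=N(x^0,I/N)$. Smoothness on coordinate lines and strong convexity give
$$
D(\mu\|\pi)\le Nf(x^0)+O(n\log\kappa)\le\kappa^{O(1)} .
$$
Each conditional law of $\pi$ is $(Ns^2/2)$-strongly log-concave, with its mode at the exact minimizer. A Gibbs update therefore misses that minimizer by more than $s^{10}$ with probability at most $2e^{-cNs^{22}}\le2e^{-c\kappa^9}$, for an absolute $c>0$. The same bound holds for each entry of the starting point. There are only $\kappa^{O(1)}$ updates, so (15) holds with probability at least $0.98$.

On the other hand, convexity and integration by parts give $\mathbb E_\pi f\le\mathbb E_\pi[x\cdot\nabla f]=n/N=4$. By Markov's inequality, the event (15) has $\pi$-probability less than $0.01$. ∎

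## 5. Restoring the with-replacement rate

The slowdown comes from long jumps along nearly flat lines, and it disappears when these are prevented. A *damped* update of coordinate $i$ draws $z_i\sim N(x_i,1)$ and then redraws $x_i$ from the density proportional to
$$
y\mapsto\exp\bigl(-U(y,x_{-i})-\tfrac12(y-z_i)^2\bigr).
$$
This is the proximal sampler of Lee, Shen, and Tian (2021) applied to one coordinate, and it preserves $\pi$.

**Theorem 4 (Damped Gibbs sampler).** *For damped updates, Theorem 2 holds with*
$$
r=\frac{\lambda}{6000\log(256n\kappa/\varepsilon)},
$$
*whatever the value of $\rho$.*

*Proof.* In a sweep without replacement, $x_i$ does not change before its own update. We may therefore draw the whole vector $z\sim N(x,I)$ at the start. Given $z$, the sweep is an ordinary reshuffled Gibbs sweep for
$$
\pi^z\propto\exp\bigl(-U(x)-\tfrac12\|x-z\|^2\bigr),
$$
started from the conditional law $\mu^z$. After rescaling, this potential belongs to $\mathcal C(\frac12,\frac12)$ up to an additive constant.

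With $\tau=1$, the chain rule gives $D(\mu\|\pi)=D(\tilde\mu\|\tilde\pi)+G$, where $G=\mathbb E\,D(\mu^z\|\pi^z)$. By (4), $G\ge\frac\lambda2D(\mu\|\pi)$. Apply Theorem 2 to each $\pi^z$ with accuracy $\lambda\varepsilon/2$. The sweep leaves the law of $z$ unchanged and lowers $G$ in expectation by at least
$$
\frac{G-\lambda\varepsilon/2}{3000\log(256n\kappa/\varepsilon)}\ge r\bigl(D(\mu\|\pi)-\varepsilon\bigr).
$$
Discarding $z$ can only lower the relative entropy further. ∎

## 6. Conclusion and open problems

For exact coordinate minimization and the Gibbs sampler, the worst-case price of sampling without replacement is a factor $1/\sqrt\rho\le\sqrt\kappa$, up to logarithms in the second case. Since quadratics have $\rho=1$, no matrix inequality for a fixed quadratic problem can detect this price. The same fact gives a positive result. For Gaussian targets, and whenever the curvature on coordinate lines varies within a bounded ratio, the reshuffled Gibbs sampler matches the with-replacement guarantee up to a logarithm.

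We have not removed the logarithm or the additive $\varepsilon$ from Theorem 2. Both come from the truncation in Lemma 3, and we expect that a dimension-free contraction at a rate of order $\lambda\sqrt\rho$ holds.

Our lower bound uses a dimension that is a high power of $\kappa$. It would be interesting to know the exact rate as a joint function of $n$ and $\kappa$. The example is also $1$-smooth only along coordinate lines, as in the standard setting for (1). We do not know the correct exponent when the whole gradient is $1$-Lipschitz.

Lastly, the proof of Theorem 1 applies unchanged to blocks of coordinates, whereas Lemma 3 is one-dimensional. A version of Theorem 2 that does not depend on the size of the blocks remains open.
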